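\documentclass[a4paper,12pt,abstract=true]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\V}{\mathbf{V}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\tE}{\widetilde{\mathbf{E}}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\eins}{\mathbf{1}}
\newcommand{\hC}{\widehat C}
\newcommand{\hT}{\widehat T}
\newcommand{\hF}{\widehat F}
\newcommand{\dBL}{d_{\rm BL}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Functional delta-method for the bootstrap of almost uniformly quasi-Hadamard differentiable functionals}
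\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bootstrap consistency in probability passes from an estimator to its image under any quasi-Hadamard differentiable map. For \emph{almost sure} consistency, the delta-method of Beutner and Z\"ahle asks for uniform quasi-Hadamard differentiability. We determine what is really needed when the estimator has a Gaussian strong approximation, as the empirical distribution function of independent or geometrically $\beta$-mixing data does. Uniformity may fail on any set of scales and base points that passes a Gaussian integral test, and this condition is necessary as well as sufficient. For Lipschitz functionals the test gives the exact almost sure upper limit of the bootstrap error. In finite dimensions it is passed at almost every point of differentiability of an arbitrary Borel map. As applications we obtain a necessary and sufficient condition for strong consistency of the bootstrap of a sample quantile, show that an everywhere differentiable distribution function need not satisfy it, and prove strong consistency for distortion risk functionals with an arbitrary Lipschitz distortion when the quantile function is absolutely continuous.
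\end{abstract}

\section{Introduction}

The functional delta-method transfers bootstrap consistency from an estimator $\hT_n$ of a parameter $\theta$ to the plug-in estimator $H(\hT_n)$. For consistency in probability the situation is well understood. Hadamard differentiability of $H$ at $\theta$ suffices \cite[Theorem 3.9.11]{vdVW}, and so does quasi-Hadamard differentiability \cite{BZ16}. Converse results for directionally differentiable maps are due to D\"umbgen \cite{Du} and to Fang and Santos \cite{FS}. For almost sure consistency we know only of sufficient conditions. The classical one is uniform Hadamard differentiability \cite[Theorem 3.9.13]{vdVW}; see \cite[Appendix B]{BCFH} for a variant and \cite[Lemma B.1]{DGSV} for a recent formulation. Beutner and Z\"ahle \cite[Theorem 2.3]{BZ} weakened it to uniform quasi-Hadamard differentiability. A second classical route combines the law of the iterated logarithm with a Fr\'echet expansion having a small remainder; for results of this type see \cite{AG} and \cite[Section 3.9.3]{vdVW}. In this article we replace both conditions by a weaker one, \emph{almost uniform} quasi-Hadamard differentiability, and prove that it cannot be weakened further.

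To describe the idea, let $\hT_n^*$ be a bootstrap version of $\hT_n$, centered at $\hC_n$ (often $\hC_n=\hT_n$), and put $t_n=n^{-1/2}$. The bootstrap statistic $\sqrt n(H(\hT_n^*)-H(\hC_n))$ is a difference quotient of $H$ with base point $\hC_n$ and step size $t_n$. Uniform differentiability controls the difference quotients for \emph{all} small step sizes $t$ and \emph{all} base points $\theta+x$ near $\theta$. But only those pairs $(t,x)$ matter that the random sequence $(t_n,\hC_n-\theta)$ comes close to. Suppose that $n(\hC_n-\theta)$ can be approximated by a Gaussian random walk with steps distributed as $G$. We show that the sequence eventually stays away from a set $A$ of pairs exactly when
\begin{equation}\label{intro}
 \int_0^1\pr\big[(t,tG)\in A^\delta\big]\,\frac{dt}{t}<\infty
\end{equation}
for some scale-invariant neighborhood $A^\delta$ of $A$. Almost uniform differentiability means that the difference quotients converge outside sets of this kind. It implies almost sure bootstrap consistency (Theorem \ref{main}), and it is necessary for the delta-method to be valid (Theorem \ref{converse}). For Lipschitz maps a similar integral determines the upper limit of the bootstrap error, with no differentiability assumed (Theorem \ref{exact}). Finally, the new condition holds at almost every point of ordinary differentiability (Theorem \ref{generic}), whereas uniform differentiability may hold nowhere.

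We give two statistical applications. For sample quantiles, strong consistency is known when the distribution function $F$ is smooth near the quantile \cite{BF,Si,SL}. We obtain a necessary and sufficient condition and show that every $F$ satisfies it at almost every level. Differentiability of $F$ is not enough, contrary to a statement in \cite{SW}; see Remark \ref{remSW}. For $L$-functionals, earlier almost sure results cover piecewise H\"older weight functions \cite{Gr} and the Average Value at Risk \cite{BZ}. We allow any bounded measurable weight function when $F^{-1}$ is absolutely continuous. Example \ref{strict} shows that this is out of reach of \cite[Theorem 2.3]{BZ}.

The tools have classical origins. Condition (\ref{intro}) is a relative of the Kolmogorov--Erd\H{o}s test \cite{Er} and of Wiener's criterion, from which the word ``thin'' is borrowed. Its proof uses a first-entrance decomposition and Gebelein's inequality \cite{Ge}. Theorem \ref{generic} combines Doob's argument for posterior consistency \cite{Do} with a decomposition familiar from differentiation theory \cite[Chapter VIII]{St}. That bootstrap failure is confined to small parameter sets was shown, in other settings and for consistency in probability, by Putter and van Zwet \cite{PvZ} and Beran \cite{Be}.

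Section \ref{abstract} contains the abstract results. Section \ref{edf} verifies the strong approximation in weighted sup-norms for independent data and for the blockwise bootstrap of $\beta$-mixing data. Section \ref{examples} is devoted to examples. The two lemmas on thin sets that underlie everything are proved in Appendix \ref{app}.

\section{Abstract delta-method for the bootstrap}\label{abstract}

We use the framework of \cite{BZ}. Let $\bE\subseteq\V$ and $\tE\subseteq\widetilde\V$ be normed subspaces of vector spaces; both norms are written $\|\cdot\|$. Let $H:\V_H\to\widetilde\V$ be a map on a set $\V_H\subseteq\V$ such that all differences $H(y_1)-H(y_2)$ lie in $\tE$. Let $\bE_0\subseteq\bE$ be a separable subspace and $\dot H:\bE_0\to\tE$ a continuous map, not necessarily linear. Differentiability is always meant tangentially to $\bE_0\langle\bE\rangle$, with trace $\tE$ and derivative $\dot H$. For $t>0$ and $v\in\bE$ put
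$$
 \Delta_{y,t}(v):=\frac{H(y+tv)-H(y)}{t},
$$
which is defined when $y$ and $y+tv$ lie in $\V_H$.

Let $G$ be a centered Gaussian random element, with law $\gamma$, of a separable complete subspace $\bE_1\subseteq\bE$. For points of $(0,\infty)\times\bE$, say that $(s,y)$ is \emph{$\delta$-close} to $(t,x)$ if $|\log(s/t)|<\delta$ and $\|y-x\|<\delta t$. Let $A^\delta$ be the open set of all points that are $\delta$-close to a point of $A$. Then
\begin{equation}\label{triple}
 (A^\delta)^\delta\subseteq A^{3\delta}\qquad\mbox{for }\delta\le1/2 .
\end{equation}

\begin{definition}
For measurable $A\subseteq(0,\infty)\times\bE$ let $I_\gamma(A):=\int_0^1\pr[(t,tG)\in A]\,dt/t$. An arbitrary set $A$ is called \emph{($\gamma$-)thin} if $I_\gamma(A^\delta)<\infty$ for some $\delta>0$.
\end{definition}

Subsets and finite unions of thin sets are thin, and so is $\{t\ge t_0\}$ for $t_0>0$.

\begin{definition}\label{defdiff}
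(i) Let $(\theta_n)\subseteq\V_H$ and $0<\varepsilon_n\to0$. We call $H$ \emph{quasi-Hadamard differentiable along} $(\theta_n,\varepsilon_n)$ if $\Delta_{\theta_n,\varepsilon_n}(v_n)\to\dot H(h)$ whenever $v_n\to h\in\bE_0$ in $\bE$ and $(\theta_n+\varepsilon_nv_n)\subseteq\V_H$.

(ii) Let $\theta\in\V_H$. Denote by $A(h,\varepsilon,\delta)$ the set of all $(t,x)\in(0,\infty)\times\bE$ for which there is $v\in\bE$ with $\|v-h\|<\delta$ such that $\Delta_{\theta+x,t}(v)$ is defined and
$$
 \|\Delta_{\theta+x,t}(v)-\dot H(h)\|>\varepsilon .
$$
We call $H$ \emph{$\gamma$-almost uniformly quasi-Hadamard differentiable at $\theta$} if for all $h\in\bE_0$ and $\varepsilon>0$ there is $\delta>0$ such that $A(h,\varepsilon,\delta)$ is thin.
\end{definition}

The notions of \cite[Definition 2.1]{BZ} require (i) for \emph{all} null sequences $(\varepsilon_n)$. Quasi-Hadamard differentiability at $\theta$ is the case $\theta_n=\theta$. Uniform quasi-Hadamard differentiability w.r.t.\ a set ${\cal S}$ of sequences allows any $(\theta_n)\in{\cal S}$, and the uniform notion ``at $\theta$'' allows any $(\theta_n)$ with $\|\theta_n-\theta\|\to0$.

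\begin{proposition}\label{relations}
Put $\Lambda(t):=\sqrt{\log\log(1/t)}$ for small $t>0$. Each of the following conditions implies that $H$ is $\gamma$-almost uniformly quasi-Hadamard differentiable at $\theta$, for every $\gamma$.
\begin{itemize}
\item[(a)] $H$ is uniformly quasi-Hadamard differentiable at $\theta$.
\item[(b)] $\dot H$ extends to a bounded linear map on $\bE$, and $\|H(\theta+x)-H(\theta)-\dot H(x)\|=o(\|x\|/\Lambda(\|x\|))$ as $\|x\|\to0$.
\end{itemize}
In turn, $\gamma$-almost uniform quasi-Hadamard differentiability at $\theta$ implies quasi-Hadamard differentiability at $\theta$.
\end{proposition}

\begin{proof}
By Fernique's theorem there is $K$ with $\pr[\|G\|>K\Lambda(t)/4]=O((\log(1/t))^{-2})$ as $t\to0$. Hence
$$
 S:=\{(t,x):\,t\ge t_0\mbox{ or }\|x\|>Kt\Lambda(t)\}
$$
is thin for every small $t_0>0$. Fix $h$ and $\varepsilon$. Under (a), the set $A(h,\varepsilon,\delta)$ avoids $\{t<\delta,\|x\|<\delta\}$ for some $\delta$, so it lies in $S$ if $t_0$ is small. Under (b), choose $\delta$ with $\|\dot H\|\delta\le\varepsilon/2$. For $(t,x)\notin S$ and $\|v-h\|<\delta$, both $x$ and $x+tv$ have norm $O(t\Lambda(t))$, so the remainders at these points are $o(t)$, uniformly. Again $A(h,\varepsilon,\delta)\subseteq S$ for small $t_0$.

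If a set $A$ contains $(t,0)$, then $A^\eta$ contains the box $\{(s,y):t<s<e^\eta t,\ \|y\|<\eta t\}$. For small $t$ its $I_\gamma$-measure is at least $\eta\,\pr[\|G\|<\eta e^{-\eta}]>0$. So a thin set cannot contain $(t,0)$ for arbitrarily small $t$. This gives the last assertion.
\end{proof}

We turn to the bootstrap. Let $(\Omega,{\cal F},\pr)$ carry the sample and $(\Omega',{\cal F}',\pr')$ the resampling mechanism. Let $\hC_n:\Omega\to\V_H$ and $\hT_n^*:\Omega\times\Omega'\to\V_H$ be maps, and let $0<a_n\to\infty$. For fixed $\omega\in\Omega$ define maps on $\Omega'$ by
$$
 \xi_n^\omega:=a_n\big(\hT_n^*(\omega,\cdot)-\hC_n(\omega)\big),\qquad
 \zeta_n^\omega:=a_n\big(H(\hT_n^*(\omega,\cdot))-H(\hC_n(\omega))\big).
$$
The symbol $\leadsto$ denotes convergence in distribution in the sense of \cite{vdVW}, so no measurability is required. For ball-measurable maps and separable limits it coincides with the convergence $\leadsto^\circ$ used in \cite{BZ}; see \cite[Theorem 1.7.2]{vdVW}. We write
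$$
 \dBL(\zeta,\mu):=\sup_f\Big|\ex^{\sf out}f(\zeta)-\int f\,d\mu\Big|,
$$
with the supremum over all $1$-Lipschitz $f$ with $|f|\le1$. For separable $\mu$, convergence in distribution to $\mu$ is equivalent to $\dBL\to0$ \cite[Section 1.12]{vdVW}. Throughout, $t_n:=n^{-1/2}$. Consider the following conditions.
\begin{itemize}
\item[(B)] $\xi_n^\omega$ takes values in $\bE$, and $\xi_n^\omega\leadsto\xi$ for $\pr$-a.e.\ $\omega$, where $\xi$ is a Borel random element of $\bE_0$.
\item[(G)] $a_n=\sqrt n$, $\theta\in\V_H$, $\hC_n-\theta$ takes values in $\bE$, and there are partial sums $W_n$ of i.i.d.\ copies of $G$ such that $\|\hC_n-\theta-W_n/n\|=o(t_n)$ $\pr$-a.s.
\end{itemize}
As usual with strong approximations, $\Omega$ may be enlarged for (G).

\begin{theorem}\label{main}
Assume (B) and one of the following conditions.
\begin{itemize}
\item[(i)] $H$ is quasi-Hadamard differentiable along $(\hC_n(\omega),1/a_n)$ for $\pr$-a.e.\ $\omega$.
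\item[(ii)] (G) holds, and $H$ is $\gamma$-almost uniformly quasi-Hadamard differentiable at $\theta$.
\end{itemize}
Then, for $\pr$-a.e.\ $\omega$,
\begin{equation}\label{joint}
 (\xi_n^\omega,\zeta_n^\omega)\leadsto(\xi,\dot H(\xi)),
\end{equation}
and in particular $\zeta_n^\omega\leadsto\dot H(\xi)$. Moreover, (ii) implies (i).
\end{theorem}

Call $H$ \emph{quasi-Lipschitz} if $\|H(y_1)-H(y_2)\|\le L\|y_1-y_2\|$ for some constant $L$ and all $y_1,y_2\in\V_H\cap(\theta+\bE)$.

\begin{theorem}\label{converse}
Suppose that $H$ is not $\gamma$-almost uniformly quasi-Hadamard differentiable at $\theta$ with derivative $\dot H$.
\begin{itemize}
\item[(i)] If $\theta+\bE\subseteq\V_H$, there are $\hC_n$, $\hT_n^*$ and a (constant) $\xi$ satisfying (B) and (G) such that $\zeta_n^\omega\leadsto\dot H(\xi)$ fails for $\pr$-a.e.\ $\omega$.
\item[(ii)] If $H$ is quasi-Lipschitz, then (\ref{joint}) fails for $\pr$-a.e.\ $\omega$ for \emph{all} $\hC_n$, $\hT_n^*$, $\xi$ satisfying (B) and (G) such that the support of $\xi$ contains $\bE_0$.
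\end{itemize}
\end{theorem}

The next theorem settles the convergence of $\zeta_n^\omega$ alone, to an arbitrary limit.

\begin{theorem}\label{exact}
Assume (B) and (G), and let $H$ be quasi-Lipschitz with $\theta+\bE\subseteq\V_H$. Let $\mu$ be a separable Borel probability measure on $\tE$ and put $\rho(t,x):=\dBL(\Delta_{\theta+x,t}(\xi),\mu)$. Then, for $\pr$-a.e.\ $\omega$,
\begin{equation}\label{limsup}
 \limsup_{n\to\infty}\dBL(\zeta_n^\omega,\mu)=\inf\Big\{\varepsilon>0:\ \int_0^1\pr[\rho(t,tG)>\varepsilon]\,\frac{dt}{t}<\infty\Big\}.
\end{equation}
Thus $\zeta_n^\omega\leadsto\mu$ holds with probability one if the integral is finite for all $\varepsilon>0$, and with probability zero otherwise.
\end{theorem}

\begin{theorem}\label{generic}
Let $\tE$ be separable and $\theta_0\in\V$. Then the following holds for $\gamma$-a.e.\ $g\in\bE_1$. If $\theta:=\theta_0+g$ lies in $\V_H$ and $H$ is quasi-Hadamard differentiable at $\theta$, then $H$ is $\gamma$-almost uniformly quasi-Hadamard differentiable at $\theta$, with the same derivative.
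\end{theorem}

\begin{remark}
Conditions (c) and (e) of \cite[Theorem 2.3]{BZ} imply condition (i) of Theorem \ref{main}. So that theorem is contained in ours, and its conditions (d) and (f) are superfluous. This part is a routine use of the continuous mapping theorem; the substance lies in (ii) and in the converses. Some assumption like (G) is unavoidable there. If $((\theta_n),h,(v_n),(\varepsilon_n))$ violates uniform differentiability at $\theta$, then $\hC_n:=\theta_n$, $\hT_n^*:=\theta_n+\varepsilon_nv_n$ and $a_n:=1/\varepsilon_n$ satisfy (B) and $\hC_n\to\theta$, but not (\ref{joint}).
\end{remark}

\begin{remark}\label{mcshane}
For $\tE=\R^m$ the assumption $\theta+\bE\subseteq\V_H$ in Theorem \ref{exact} is no restriction. Any Lipschitz extension of $H$ from $\V_H\cap(\theta+\bE)$ to $\theta+\bE$ may be used, and one exists by McShane's theorem.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
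The extended continuous mapping theorem \cite[Theorem 1.11.1]{vdVW} states that $\xi_n\leadsto\xi$ implies $g_n(\xi_n)\leadsto g(\xi)$, provided that $\xi$ is Borel with values in the separable set $\bE_0$ and that $g_n(v_n)\to g(h)$ whenever $v_n\to h\in\bE_0$ with $v_n$ in the domain of $g_n$. Under (i), apply it for fixed $\omega$ to $g_n(v):=(v,\Delta_{\hC_n(\omega),1/a_n}(v))$. This gives (\ref{joint}).

Now assume (ii). For $m\in\mathbb N$ and $h\in\bE_0$ choose $\delta=\delta_m(h)$ such that $A(h,1/m,\delta)$ is thin and $\|\dot H(h')-\dot H(h)\|\le1/m$ for all $h'\in\bE_0$ with $\|h'-h\|<\delta$. For each $m$, countably many of these open balls, with centers $h_{mj}$, cover $\bE_0$. By Lemma \ref{test}(i), almost surely the sequence $(t_n,\hC_n-\theta)$ visits each of the countably many sets $A(h_{mj},1/m,\delta_m(h_{mj}))$ only finitely often. Fix such an $\omega$, and let $v_n\to h\in\bE_0$ with $\hC_n(\omega)+t_nv_n\in\V_H$. Given $m$, the point $h$ lies in one of the balls, and eventually $v_n$ does too. Hence $\|\Delta_{\hC_n(\omega),t_n}(v_n)-\dot H(h)\|\le2/m$ for large $n$. This proves (i).
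\end{proof}

The next two proofs use the following estimate. Let $H$ be quasi-Lipschitz and let $(s,y)$ be $\delta$-close to $(t,x)$, with $\delta\le1/2$. Whenever the left-hand side is defined,
\begin{align}
 \|\Delta_{\theta+y,s}(w)-\Delta_{\theta+x,t}(v)\|
 &\le L\|w-v\|+2L\|y-x\|/s+2L\,|t/s-1|\,\|v\|\nonumber\\
 &\le L\|w-v\|+4L\delta(1+\|v\|).\label{lip}
\end{align}

\begin{proof}[Proof of Theorem \ref{converse}]
Choose $h\in\bE_0$ and $\varepsilon>0$ such that $A(h,\varepsilon,\delta)$ is not thin for any $\delta>0$.

(i): Let $A_m:=A(h,\varepsilon,1/m)$ and $\tau_0:=0$. Let $\tau_m$ be the first $n>\tau_{m-1}$ with $(t_n,W_n/n)\in A_m^{1/m}$. By Lemma \ref{test}(ii) all $\tau_m$ are a.s.\ finite. For $n=\tau_m$ choose $(t,x)\in A_m$ to which $(t_n,W_n/n)$ is $1/m$-close, together with a corresponding $v$ from Definition \ref{defdiff}(ii). Since $\bE_1$ is separable, the choice can be made measurably from a countable list. Put $\hC_n:=\theta+x$ and $\hT_n^*:=\theta+x+tv$. For all other $n$ put $\hC_n:=\theta+W_n/n$ and $\hT_n^*:=\hC_n+t_nh$.

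Along $(\tau_m)$ we have $t/t_n\to1$, $\|x-W_n/n\|=o(t_n)$ and $v\to h$. So (G) holds, and (B) holds with $\xi\equiv h$. But along the same sequence $(t_n/t)\zeta_n^\omega=\Delta_{\theta+x,t}(v)$ stays at distance more than $\varepsilon$ from $\dot H(h)$.

(ii): Choose $\delta\le1/2$ with $2L\delta+4L\delta(2+\|h\|)\le\varepsilon/2$. By Lemma \ref{test}(ii), a.s.\ $(t_n,\hC_n-\theta)\in A(h,\varepsilon,\delta)^\delta$ for infinitely many $n$. For these $n$, (\ref{lip}) shows that $(\xi_n^\omega,\zeta_n^\omega)$ takes no value in the open set
$$
 U:=\{(w,z):\|w-h\|<\delta,\ \|z-\dot H(h)\|<\varepsilon/2\}.
$$
Since $h$ is in the support of $\xi$ and $\dot H$ is continuous, $(\xi,\dot H(\xi))$ lies in $U$ with positive probability. By the Portmanteau theorem, (\ref{joint}) fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
The maps $\Delta_{\hC_n(\omega),t_n}$ are $L$-Lipschitz on $\bE$. So (B) gives, for a.e.\ $\omega$,
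$$
 \big|\dBL(\zeta_n^\omega,\mu)-\rho(t_n,\hC_n(\omega)-\theta)\big|\le(1\vee L)\,\dBL(\xi_n^\omega,{\rm law}\{\xi\})\longrightarrow0 .
$$
By (\ref{lip}), the values of $\rho$ at $\delta$-close points differ by at most $w(\delta):=\ex[2\wedge4L\delta(1+\|\xi\|)]$, and $w(\delta)\to0$ as $\delta\to0$. Hence the open sets $A_\varepsilon:=\{\rho>\varepsilon\}$ satisfy $A_\varepsilon^\delta\subseteq A_{\varepsilon-w(\delta)}$.

Let $\varepsilon_*$ be the right-hand side of (\ref{limsup}). If $\varepsilon>\varepsilon_*$, then $A_\varepsilon$ is thin, and Lemma \ref{test}(i) gives $\limsup_n\rho(t_n,\hC_n-\theta)\le\varepsilon$ a.s. If $0<\varepsilon<\varepsilon_*$, then $I_\gamma(A_\varepsilon)=\infty$, so $A_\varepsilon$ is not thin. Lemma \ref{test}(ii) then shows that the upper limit is a.s.\ at least $\varepsilon-w(\delta)$ for every small $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{generic}]
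Let $h'$ and $q$ run through countable dense subsets of $\bE_0$ and $\tE$, and let $\varepsilon,\delta$ run through the positive rationals. Let $P=P(h',q,\varepsilon,\delta)$ be the set of all $g\in\bE_1$ such that $p:=\theta_0+g\in\V_H$ and, for all $t<\delta$ and all $v$ for which $\Delta_{p,t}(v)$ is defined,
$$
 \|v\|<\delta\ \Rightarrow\ \|\Delta_{p,t}(v)\|\le2\varepsilon,\qquad
 \|v-h'\|<\delta\ \Rightarrow\ \|\Delta_{p,t}(v)-q\|\le2\varepsilon .
$$
Apply Lemma \ref{density} to the closures of these countably many sets. Let $g$ lie outside all the resulting null sets, and let $H$ be quasi-Hadamard differentiable at $\theta=\theta_0+g$ with derivative $\dot H$. Note that $\dot H(0)=0$.

Fix $h\in\bE_0$ and a rational $\varepsilon>0$. By differentiability in the directions $0$ and $h$, we can choose $\delta$, then $h'$ with $\|h'-h\|<\delta/3$, and $q$ with $\|q-\dot H(h)\|\le\varepsilon$, such that $g\in P:=P(h',q,\varepsilon,\delta)$. Suppose $t<\delta$ and $\dist(g+x,P)<\delta t/3$. Then $\theta+x=p+tu$ with $p\in\theta_0+P$ and $\|u\|<\delta/3$. If $\|v-h\|<\delta/3$ and $\Delta_{\theta+x,t}(v)$ is defined, then
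$$
 \Delta_{\theta+x,t}(v)=\Delta_{p,t}(u+v)-\Delta_{p,t}(u)
$$
and $\|u+v-h'\|<\delta$. So this quotient is within $5\varepsilon$ of $\dot H(h)$. We have shown that
$$
 A(h,5\varepsilon,\delta/3)\subseteq\{t\ge\delta\}\cup\{\dist(g+x,P)\ge\delta t/3\},
$$
and the right-hand side is thin.
\end{proof}

\section{Application to plug-in estimators of statistical functionals}\label{edf}

Let $\phi:\R\to[1,\infty)$ be continuous, non-increasing on $(-\infty,0]$ and non-decreasing on $[0,\infty)$. The role of $\bE$ is now played by the Banach space $\bD_\phi$ of c\`adl\`ag functions $v$ that vanish at $\pm\infty$ and satisfy $\|v\|_\phi:=\|v\phi\|_\infty<\infty$. Let $\hF_n$ be the empirical distribution function of $X_1,\ldots,X_n$, with common distribution function $F$. We consider two settings from \cite[Examples 3.3 and 3.4]{BZ}.
\begin{itemize}
\item[(I)] The $X_i$ are i.i.d.\ and $\int\phi^2dF<\infty$. The bootstrap version $\hF_n^*$ is Efron's or the Bayesian one, and $\hC_n=\hF_n$.
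\item[(II)] $(X_i)$ is strictly stationary and $\beta$-mixing with geometrically decreasing coefficients $\beta_i$, and $\int\phi^pdF<\infty$ for some $p>4$. The bootstrap sample consists of blocks of consecutive observations of length $\ell_n$, the last one shortened to give total length $n$. Their starting points are independent and uniform on $\{1,\ldots,n-\ell_n+1\}$. Here $\ell_n\nearrow\infty$, $\ell_n=O(n^\kappa)$ for some $\kappa<1/2$, and $\hC_n=\ex'[\hF_n^*]$.
\end{itemize}
By those examples and \cite[Theorem 3.5]{BZ}, in both settings $\sqrt n(\hF_n-F)\leadsto B_F$ in $\bD_\phi$, and (B) holds with $\hT_n^*=\hF_n^*$, $a_n=\sqrt n$ and $\xi=B_F$. Here $B_F$ is a centered Gaussian element of a separable subspace of $\bD_\phi$, with the long-run covariance of the indicators $\eins_{\{X_i\le x\}}$. We take $G=B_F$ and let $\bE_0=\bE_1=\bC_\phi$ be its support.

\begin{theorem}\label{approx}
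Condition (G) holds with $\theta=F$ in setting (II), and also in setting (I) if $\int\phi^pdF<\infty$ for some $p>2$.
\end{theorem}

Together with Section \ref{abstract} this gives the following result. Its first display uses the last assertion of Proposition \ref{relations} and the extended continuous mapping theorem.

\begin{corollary}
Under the assumptions of Theorem \ref{approx}, let the domain of $H$ contain $F$ and all values of $\hF_n$, $\hF_n^*$ and $\hC_n$. If $H$ is $\gamma$-almost uniformly quasi-Hadamard differentiable at $F$ tangentially to $\bC_\phi\langle\bD_\phi\rangle$, then
$$
 \sqrt n\big(H(\hF_n)-H(F)\big)\leadsto\dot H(B_F)
$$
and
$$
 \sqrt n\big(H(\hF_n^*(\omega,\cdot))-H(\hC_n(\omega))\big)\leadsto\dot H(B_F)\qquad\mbox{for $\pr$-a.e.\ }\omega .
$$
If $H$ is quasi-Lipschitz, this differentiability is equivalent to almost sure validity of (\ref{joint}). If $H$ is quasi-Lipschitz and $\R^m$-valued, the upper limit of the bootstrap error is given by (\ref{limsup}).
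\end{corollary}

\begin{proof}[Proof of Theorem \ref{approx}]
Let $R_n:=n(\hF_n-F)$. All bounds below hold almost surely for large $n$.

\emph{Step 1.} Dedecker, Merlev\`ede and Rio \cite[Theorem 2.1]{DMR} prove that if $\beta_i=O(i^{-1-\delta})$ for some $\delta>0$, then there are $a>0$ and partial sums $W_n$ of i.i.d.\ copies of $B_F$ with $\|R_n-W_n\|_\infty=O(n^{1/2-2a})$. Thus $\phi|R_n-W_n|=O(n^{1/2-a})$ uniformly on $\{\phi\le n^a\}$.

For small $\eta>0$ the moment assumption also holds for $\phi_1:=\phi^{1+\eta}$, with a smaller $p$. So $B_F$ is a Gaussian element of $\bD_{\phi_1}$. Fernique's theorem and the Borel--Cantelli lemma give $\|W_n\|_{\phi_1}=O(\sqrt{n\log n})$. Hence $\phi|W_n|\le n^{-a\eta}\|W_n\|_{\phi_1}=o(\sqrt n)$ uniformly on $\{\phi>n^a\}$.

\emph{Step 2.} We claim that, for a constant $C$ and all $x$,
\begin{equation}\label{bern}
 |R_n(x)|\le C\big(\sqrt{nF(x)(1-F(x))}\,\log n+\log^2n\big).
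\end{equation}
Split $\{1,\ldots,n\}$ into consecutive blocks of length $b=\lceil K\log n\rceil$, the last possibly shorter, where $K$ is so large that $n\beta_b=O(n^{-4})$. By Berbee's lemma \cite{Ber}, the odd-numbered blocks agree with independent copies outside an event of probability at most $n\beta_b$. The same holds for the even-numbered blocks.

Let $J$ be a Borel set with $u:=\pr[X_1\in J]$. The block sums of $\eins_J(X_i)-u$ are bounded by $b$, and their variances add up to at most $nb\,u(1-u)$. By Bernstein's inequality, for suitable $C$,
$$
 \pr\Big[\Big|\sum_{i\le n}(\eins_J(X_i)-u)\Big|>C\big(\sqrt{nu(1-u)}\log n+\log^2n\big)\Big]=O(n^{-4}).
$$
Apply this to the open and closed left half-lines ending at $F^{-1}(j/n)$, $0<j<n$, and use the Borel--Cantelli lemma. Each $(-\infty,x]$ with $F(x)<1$ lies between two of these sets (or $\emptyset$, $\R$) whose probabilities differ by at most $1/n$, and $R_n(x)=0$ if $F(x)=1$. This yields (\ref{bern}).

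\emph{Step 3.} Let $x\le0$; the case $x>0$ is symmetric. With $m:=\int\phi^pdF$ we have $F(x)\le m\phi(x)^{-p}$. If $n^a<\phi(x)\le n^{1/p}$, then (\ref{bern}) gives
$$
 \phi(x)|R_n(x)|=O\big(n^{1/2-a(p/2-1)}\log n+n^{1/p}\log^2n\big)=o(\sqrt n).
$$
Since $m<\infty$, we have $\max_{i\le n}\phi(X_i)\le n^{1/p}$. So if $\phi(x)>n^{1/p}$, then $\hF_n(x)=0$ and $\phi(x)|R_n(x)|\le mn\phi(x)^{1-p}\le mn^{1/p}$. Together with Step 1 this proves $\|R_n-W_n\|_\phi=o(\sqrt n)$, which settles (I).

\emph{Step 4.} In setting (II) write $\ell=\ell_n$. We have $\hC_n=\frac1n\sum_iw_{ni}\eins_{[X_i,\infty)}$, where $w_{ni}$ is the expected number of blocks containing $i$. Thus $\sum_iw_{ni}=n$ and $0\le w_{ni}\le n/(n-\ell+1)$, with equality on the right for $\ell<i\le n-\ell$. Since $\|\eins_{[X_i,\infty)}-\eins_{[0,\infty)}\|_\phi\le\phi(X_i)$,
$$
 n\|\hC_n-\hF_n\|_\phi\le\frac{\ell}{n-\ell}\sum_{i\le n}\phi(X_i)+\sum_{i\le\ell}\phi(X_i)+\sum_{n-\ell<i\le n}\phi(X_i).
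$$
The first two terms are $O(\ell)=o(\sqrt n)$ by the ergodic theorem. The third has mean $O(\ell)$. Its fourth central moment is $O(\ell^2)$ by \cite[Theorem 1]{Yo}, because $p>4$ and the mixing rate is geometric. So it deviates from its mean by more than $\varepsilon\sqrt n$ with probability $O(n^{2\kappa-2})$, which is summable. Hence $\|\hC_n-\hF_n\|_\phi=o(t_n)$.
\end{proof}

\section{Examples for almost uniformly quasi-Hadamard differentiable functionals}\label{examples}

\subsection{Functions of finitely many parameters}

Let $\V=\bE=\bE_0=\bE_1=\R^d$, let $H:\R^d\to\R^m$ be a Borel map, and let $\dot H$ be linear. Let $N$ be a standard normal vector. The sets
$$
 A_{\varepsilon,M}:=\Big\{(t,x):\ \sup_{|h|<M}|\Delta_{\theta+x,t}(h)-\dot Hh|>\varepsilon\Big\}
$$
are analytic, hence universally measurable.

\begin{proposition}\label{finite}
The following assertions are equivalent.
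\begin{itemize}
\item[(a)] $H$ is $\gamma$-almost uniformly quasi-Hadamard differentiable at $\theta$ for one non-degenerate $\gamma$.
\item[(b)] The same holds for every centered Gaussian $\gamma$.
\item[(c)] For all $\varepsilon,M>0$,
\begin{equation}\label{explicit}
 \int_0^1\pr\Big[\sup_{|h|<M}\big|H(\theta+tN+th)-H(\theta+tN)-t\dot Hh\big|>\varepsilon t\Big]\frac{dt}{t}<\infty .
\end{equation}
\end{itemize}
In this case we simply call $H$ \emph{almost uniformly differentiable} at $\theta$.
\end{proposition}

\begin{proof}
Let $(s,y)$ be $1/2$-close to $(t,x)$ and let $|h|<M$. Then $x$ and $x+th$ are both of the form $y+sh'$ with $|h'|<2M+2$, and $s<2t$. By the triangle inequality,
\begin{equation}\label{incl}
 (A_{\varepsilon,M})^{1/2}\subseteq A_{\varepsilon/4,\,2M+2}.
\end{equation}
So, for fixed $\gamma$, all $A_{\varepsilon,M}$ are thin if and only if all $I_\gamma(A_{\varepsilon,M})$ are finite.

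This property is also equivalent to $\gamma$-almost uniform differentiability. Indeed, for small $\delta$ we have $A(h,\varepsilon,\delta)\subseteq A_{\varepsilon/2,|h|+1}$. Conversely, cover $\{|h|\le M\}$ by finitely many open balls with centers $h_j$ and radii $\delta_j$ such that $A(h_j,\varepsilon/2,\delta_j)$ is thin and $\|\dot H\|\delta_j\le\varepsilon/2$. These thin sets cover $A_{\varepsilon,M}$.

It remains to vary $\gamma$. For $K>0$, we have $(t,x)\in A_{\varepsilon,M}$ if and only if $(Kt,x)\in A_{\varepsilon/K,M/K}$. So the property is unchanged when $G$ is replaced by $KG$. If $G'$ is centered Gaussian and independent of $G$, then by (\ref{triple})
$$
 \pr[(t,t(G+G'))\in A^{3\delta}]\ge\pr[|G'|<\delta]\,\pr[(t,tG)\in A^\delta].
$$
So the property passes from $G+G'$ to $G$. Every centered Gaussian law is a convolution factor of a dilation of any given non-degenerate one, and the equivalences follow.
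\end{proof}

Theorem \ref{generic}, applied with the standard normal law, now gives the following.

\begin{corollary}\label{ae}
A Borel map $H:\R^d\to\R^m$ is almost uniformly differentiable at Lebesgue-a.e.\ point at which it is differentiable.
\end{corollary}

For example, consider the mean of i.i.d.\ vectors with a finite moment of some order $p>2$. Then (G) holds by \cite{Ei}, and (B) holds for Efron's bootstrap by \cite{BF}. By Rademacher's theorem, every locally Lipschitz $H$ therefore has a Lebesgue null set of exceptional points with this property: the bootstrap of $H(\overline X_n)$ is almost surely consistent for \emph{every} such distribution whose mean is not exceptional. In contrast, let $P\subseteq\R$ be such that $P$ and its complement have positive measure in every interval. Then $H(u)=\int_0^u\eins_P$ is uniformly differentiable at no point.

\subsection{Quantile functional}

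For monotone maps the converse holds without a Lipschitz condition, and for $\zeta_n^\omega$ alone.

\begin{proposition}\label{monotone}
Let $H:\R\to\R$ be non-decreasing and $c\ge0$. Assume (B) and (G) with non-degenerate centered normal $\xi$ and $G$. Then $\zeta_n^\omega\leadsto c\,\xi$ holds with probability one if (\ref{explicit}) holds with $\dot Hh=ch$ for all $\varepsilon,M>0$, and with probability zero otherwise.
\end{proposition}

\begin{proof}
The first assertion follows from Theorem \ref{main} and Proposition \ref{finite}. For the second, fix $\omega$ with $\xi_n^\omega\leadsto\xi$ and $\zeta_n^\omega\leadsto c\,\xi$, and write $\Delta_n:=\Delta_{\hC_n(\omega),t_n}$. Suppose $\Delta_n(h)\ge ch+\varepsilon$ for infinitely many $n$. Then monotonicity and the Portmanteau theorem give $\pr[c\,\xi\ge ch+\varepsilon]\ge\pr[\xi\ge h]$, which is false. The lower bound is symmetric. So $\Delta_n(h)\to ch$ for all $h$, and by monotonicity the convergence is locally uniform. Thus $(t_n,\hC_n(\omega)-\theta)$ visits each $A_{\varepsilon,M}$ only finitely often.

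If (\ref{explicit}) fails, some $A_{\varepsilon,M}$ is not thin. By Lemma \ref{test}(ii) and (\ref{incl}), the $\omega$ considered above then form a null set.
\end{proof}

Let $X_i$ be i.i.d.\ with an arbitrary distribution function $F$, and let $Q:=F^{-1}$. Fix $\alpha\in(0,1)$ and put $\sigma^2:=\alpha(1-\alpha)$. Only the values of $Q$ near $\alpha$ matter below, so we may alter $Q$ away from $\alpha$ and regard it as a non-decreasing real function on $\R$.

\begin{corollary}\label{quantile}
Let $\hF_n^*$ be Efron's bootstrap, and assume that $c:=Q'(\alpha)$ exists, so that $\sqrt n(\hF_n^{-1}(\alpha)-Q(\alpha))\leadsto{\cal N}(0,c^2\sigma^2)$. Then
$$
 \sqrt n\big((\hF_n^*)^{-1}(\alpha)-\hF_n^{-1}(\alpha)\big)\leadsto{\cal N}(0,c^2\sigma^2)
$$
holds almost surely if $Q$ is almost uniformly differentiable at $\alpha$, and fails almost surely otherwise. For every $F$, the first alternative holds for Lebesgue-a.e.\ $\alpha$.
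\end{corollary}

\begin{proof}
Write $X_i=Q(U_i)$ with i.i.d.\ uniform $U_i$. The sample quantile and its bootstrap version are $Q(\alpha_n)$ and $Q(\alpha_n^*)$, where $\alpha_n$ and $\alpha_n^*$ are the corresponding statistics of the $U_i$. Bahadur's representation \cite{Ba} reads
$$
 \alpha_n-\alpha=-\frac1n\sum_{i\le n}(\eins_{\{U_i\le\alpha\}}-\alpha)+o(t_n)\qquad\mbox{a.s.}
$$
With the strong approximation of \cite{KMT} it gives (G) for $\hC_n=\alpha_n$. By \cite[Theorem 2]{Si}, (B) holds for $\hT_n^*=\alpha_n^*$. In both cases the Gaussian law is ${\cal N}(0,\sigma^2)$. Now apply Proposition \ref{monotone} to $H=Q$. The last assertion follows from Corollary \ref{ae}, since monotone functions are differentiable a.e.
\end{proof}

\begin{example}\label{bumps}
Let $\psi\not\equiv0$ be smooth and supported in $[-1,1]$, with $|\psi'|\le1/2$. Let $4\le r_k\nearrow\infty$ and $w_k:=e^{-k}/r_k$. For a large $k_0$ define
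$$
 Q(\alpha+x):=x+b(x),\qquad b(x):=\sum_{k\ge k_0}w_k\,\psi\Big(\frac{x-e^{-k}}{w_k}\Big).
$$
The summands have disjoint supports. So $Q$ is differentiable everywhere, with $1/2\le Q'\le3/2$ and $Q'(\alpha)=1$. We claim that \emph{Efron's bootstrap of the $\alpha$-quantile is almost surely consistent if and only if $r_k^2/\log k\to\infty$}. Since $(r_k)$ is monotone, this condition is equivalent to $\sum_ke^{-\lambda r_k^2}<\infty$ for all $\lambda>0$.

If $(t,x)\in A_{\varepsilon,M}$, then $|b|>\varepsilon t/2$ at some point within $Mt$ of $x$. Hence, for some $k$, we have $t<w_k/\varepsilon$ and $|x|\ge\frac34r_kw_k-Mt$. Each $k$ contributes a finite amount to (\ref{explicit}). If $\varepsilon r_k\ge4M$, then $|x|\ge r_kw_k/2$, and the contribution is at most
$$
 \int_{\varepsilon r_k/2}^\infty\pr[|N|\ge u]\,\frac{du}{u}=O\big(e^{-\varepsilon^2r_k^2/8}\big).
$$
This proves sufficiency.

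Conversely, let $a:=\max|\psi|$ and $K\ge1$. Suppose $t\in[Kw_k,2Kw_k]$ and $|x-e^{-k}|\le t$. Within $2t$ of $x$ the function $|b|$ takes both values $0$ and $aw_k$, so $(t,x)\in A_{a/(5K),3}$. Moreover, $\pr[|tN-e^{-k}|\le t]\ge(2\pi e)^{-1/2}e^{-r_k^2/(2K^2)}$. The intervals $[Kw_k,2Kw_k]$ are disjoint, so (\ref{explicit}) forces $\sum_ke^{-r_k^2/(2K^2)}<\infty$ for every $K$.

In particular, for $r_k=4+\sqrt{\log k}$ the bootstrap is almost surely inconsistent, although $b(x)=O(|x|/\Lambda(|x|))$. So $o$ cannot be replaced by $O$ in Proposition \ref{relations}(b), even for Lipschitz maps.
\end{example}

\begin{remark}\label{remSW}
The last corollary in Section 2 of \cite{SW} asserts strong consistency of the circular block bootstrap of a quantile when $F$ merely has a positive derivative at the quantile. This cannot hold as stated. For i.i.d.\ uniform data it would give (B) for $\alpha_n^*$. Proposition \ref{monotone} would then contradict it for the distribution in Example \ref{bumps} with $r_k=4+\sqrt{\log k}$. The proof in \cite{SW} controls fixed multiples of $n^{-1/2}$ around the quantile, whereas the normalized error of the sample quantile is a.s.\ unbounded. The results of \cite{SW} on consistency in probability are not affected.
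\end{remark}

\subsection{Distortion risk functionals}

Let $g:\R\to\R$ be Lipschitz, with $g(0)=0$ and $g(1)=1$. For distribution functions with finite mean put
$$
 {\cal R}_g(F):=-\int_{-\infty}^0g(F(x))\,dx+\int_0^\infty\big(1-g(F(x))\big)\,dx .
$$
This is the $L$-functional with bounded measurable weight function $g'$. Let $S_g$ be the set of points at which $g$ is almost uniformly differentiable. By Corollary \ref{ae} its complement is a Lebesgue null set.

\begin{theorem}\label{distortion}
In setting (I) or (II), assume that $\int1/\phi(x)\,dx<\infty$ and that
\begin{equation}\label{Sg}
 F(x)\in S_g\cup\{0,1\}\qquad\mbox{for Lebesgue-a.e.\ }x .
\end{equation}
Put $\dot{\cal R}(v):=-\int_{\{0<F<1\}}g'(F(x))v(x)\,dx$. Then $\sqrt n({\cal R}_g(\hF_n)-{\cal R}_g(F))\leadsto\dot{\cal R}(B_F)$, and
$$
 \sqrt n\big({\cal R}_g(\hF_n^*(\omega,\cdot))-{\cal R}_g(\hC_n(\omega))\big)\leadsto\dot{\cal R}(B_F)\qquad\mbox{for $\pr$-a.e.\ }\omega .
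$$
If $F^{-1}$ is locally absolutely continuous on $(0,1)$, then (\ref{Sg}) holds for every Lipschitz $g$.
\end{theorem}

\begin{proof}
Fix $x$ with $F(x)\in S_g$. Theorem \ref{approx} with weight function $1$ shows that the real sequence $\hC_n(x)$ satisfies (G) with $\theta=F(x)$. By Proposition \ref{finite} and the last assertion of Theorem \ref{main}, almost surely
\begin{equation}\label{pointwise}
 \frac{g(\hC_n(x)+t_nh)-g(\hC_n(x))}{t_n}\longrightarrow g'(F(x))\,h\qquad\mbox{for all }h\in\R .
\end{equation}
Since $g$ is Lipschitz, it suffices to consider rational $h$, so (\ref{pointwise}) defines a measurable set of pairs $(\omega,x)$. By Fubini's theorem, for a.e.\ $\omega$ it holds for a.e.\ $x$ with $0<F(x)<1$.

Fix such an $\omega$, and let $v_n\to v\in\bC_\phi$ in $\bD_\phi$, with $\hC_n+t_nv_n$ in the domain of ${\cal R}_g$. The difference quotient of ${\cal R}_g$ equals
$$
 -\int\frac{g(\hC_n(x)+t_nv_n(x))-g(\hC_n(x))}{t_n}\,dx .
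$$
The integrand is dominated by ${\rm Lip}(g)\sup_n\|v_n\|_\phi/\phi(x)$. On $\{0<F<1\}$ it converges a.e.\ to $g'(F(x))v(x)$. Elsewhere it converges to $0$, because there $B_F(x)=0$ a.s.\ and hence $v(x)=0$. By dominated convergence, ${\cal R}_g$ is quasi-Hadamard differentiable along $(\hC_n(\omega),t_n)$ with the continuous derivative $\dot{\cal R}$, and Theorem \ref{main}(i) applies. The same computation with $F$ in place of $\hC_n$ gives the first convergence.

Finally, on $(0,1)$ the image of Lebesgue measure under $F$ is $dF^{-1}$. If this measure is absolutely continuous, it does not charge the complement of $S_g$.
\end{proof}

For the Average Value at Risk, $S_g$ consists of all points except the kink of $g$. So (\ref{Sg}) says that $F$ takes this value at most once, and we recover the result of \cite[Section 4.1]{BZ} in settings (I) and (II). Condition (\ref{Sg}) is also sharp. For i.i.d.\ data in $\{0,1\}$ with $F(0)=u\in(0,1)$ we have ${\cal R}_g(\hF_n)=1-g(\hF_n(0))$. If $g$ is non-decreasing and differentiable at $u$, Proposition \ref{monotone} shows that Efron's bootstrap is almost surely consistent only if $u\in S_g$.

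\begin{example}\label{strict}
Let $F$ be uniform on $[0,1]$ and consider Efron's bootstrap. Let $P\subseteq(0,1)$ be a compact set of irrational numbers with Lebesgue measure $|P|>0$, and put $g(u):=|P\cap[0,u]|/|P|$. By Theorem \ref{distortion} the bootstrap is almost surely consistent, and the limit has variance $|P|^{-2}\int_P\int_P(x\wedge y-xy)\,dx\,dy>0$.

The hypotheses of \cite[Theorem 2.3]{BZ} fail here for every choice of ${\cal S}$. Suppose they hold. Fix $\omega$ such that $(\hF_n(\omega))\in{\cal S}$ and $\xi_n^\omega\leadsto B_F$, and fix a tangent direction $h$ in the support of $B_F$. Then there are values $v_n$ of $\xi_n^\omega$ with $v_n\to h$. For $\varepsilon_n\le t_n$ the function $\hF_n+\varepsilon_nv_n$ is a distribution function, by convexity. Now $\hF_n$ takes finitely many values, all rational, and $g$ is constant near each of them. So ${\cal R}_g(\hF_n+\varepsilon_nv_n)={\cal R}_g(\hF_n)$ if $\varepsilon_n$ is small enough. The uniform derivative therefore vanishes at $h$, and the bootstrap limit would be degenerate, a contradiction.
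\end{example}

\appendix

\section{Thin sets and Gaussian random walks}\label{app}

Let $G$, $\gamma$ and $\bE_1$ be as in Section \ref{abstract}, and let $W_n$ be the partial sums of i.i.d.\ copies of $G$. We use three standard facts; see \cite{Bo}. First, $\pr[\|G\|<r]>0$ for all $r>0$. Second, there is a Brownian motion $B$ in $\bE_1$ with $B(1)\sim\gamma$. Third, let $G'$ be an independent copy of $G$ and $\varrho\in[0,1]$. Then Gebelein's inequality holds:
\begin{equation}\label{gebelein}
 \big|{\rm Cov}\big(f_1(G),f_2(\varrho G+\sqrt{1-\varrho^2}\,G')\big)\big|\le\varrho\,\|f_1\|_{L^2(\gamma)}\|f_2\|_{L^2(\gamma)} .
\end{equation}
This is because the Ornstein--Uhlenbeck operator multiplies the $m$-th Wiener chaos by $\varrho^m$.

\subsection{The integral test}

\begin{lemma}\label{test}
Let $y_n:\Omega\to\bE$ satisfy $\|y_n-W_n/n\|=o(t_n)$ a.s., and let $A\subseteq(0,\infty)\times\bE$.
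\begin{itemize}
\item[(i)] If $A$ is thin, then a.s.\ $(t_n,y_n)\in A$ for only finitely many $n$.
\item[(ii)] If $A$ is not thin, then a.s., for every $\delta>0$, $(t_n,y_n)\in A^\delta$ for infinitely many $n$.
\end{itemize}
\end{lemma}

\begin{proof}
(i): Choose $\delta\le1/2$ with $I_\gamma(A^{3\delta})<\infty$. For large $n$, $(t_n,y_n)\in A$ implies $(t_n,W_n/n)\in A^\delta$. The sequences $(W_n/n)$ and $(B(t_n^2))$ have the same law, as their covariances agree. So it suffices to show that a.s.\ $(t_n,B(t_n^2))\in A^\delta$ only finitely often.

Fix $k\ge2$. For $2^k\le n<2^{k+1}$, let $E_n$ be the event that $n$ is the largest index in this range with $(t_n,B(t_n^2))\in A^\delta$. These events are disjoint, and $E_n$ is determined by $B$ up to time $t_n^2$. Let $t_n<t<e^\delta t_n$. Then $B(t^2)-B(t_n^2)$ is independent of $E_n$, and $t^2-t_n^2<4t_n^2$. So this increment has norm less than $\delta t_n$ with probability at least $p:=\pr[\|G\|<\delta/2]>0$. By (\ref{triple}),
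$$
 \pr\big[E_n\cap\{(t,B(t^2))\in A^{3\delta}\}\big]\ge p\,\pr[E_n].
$$
All these $t$ lie in $J_k:=[2^{-(k+1)/2},2^{1-k/2}]\subseteq(0,1]$. Integrating w.r.t.\ $dt/t$ and summing over $n$, we get
$$
 \delta p\;\pr\Big[\bigcup_{2^k\le n<2^{k+1}}E_n\Big]\le\int_{J_k}\pr[(t,tG)\in A^{3\delta}]\,\frac{dt}{t}.
$$
Each $t$ lies in at most four of the $J_k$. So the right-hand sides have sum at most $4I_\gamma(A^{3\delta})$, and the Borel--Cantelli lemma applies.

(ii): Fix $\delta\le1/2$. Since $I_\gamma(A^\delta)=\infty$, there are $s_k\in[2^{-k-1},2^{-k}]$ such that $\pi_k:=\pr[(s_k,s_kG)\in A^\delta]$ satisfies $\sum_k\pi_k=\infty$. Put
$$
 n_k:=\lfloor s_k^{-2}\rfloor\in[4^k,4^{k+1}],\qquad G_k:=W_{n_k}/\sqrt{n_k},\qquad D_k:=\{(s_k,s_kG_k)\in A^\delta\}.
$$
Then $\pr[D_k]=\pi_k$. For $j<k$, (\ref{gebelein}) with $\varrho=\sqrt{n_j/n_k}$ gives
$$
 {\rm Cov}(\eins_{D_j},\eins_{D_k})\le2^{j+1-k}\sqrt{\pi_j\pi_k}.
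$$
Hence $\sum_{k\le K}\eins_{D_k}$ has variance at most $5\sum_{k\le K}\pi_k$. By Chebyshev's inequality, a.s.\ infinitely many $D_k$ occur.

Now $0\le t_{n_k}-s_k\le s_k/n_k$. By the strong law of large numbers,
$$
 \|W_{n_k}/n_k-s_kG_k\|\le s_k\|W_{n_k}\|\,n_k^{-3/2}=o(s_k)\qquad\mbox{a.s.}
$$
So $(t_{n_k},y_{n_k})$ is $\delta$-close to $(s_k,s_kG_k)$ for large $k$. By (\ref{triple}) it lies in $A^{3\delta}$ infinitely often. Finally let $\delta$ run through a null sequence.
\end{proof}

\subsection{A density lemma}

\begin{lemma}\label{density}
Let $P\subseteq\bE_1$ be closed. For $\gamma$-a.e.\ $g\in P$ and all $c>0$, the set $\{(t,x):\dist(g+x,P)\ge ct\}$ is thin.
\end{lemma}

\begin{proof}
Let $\Theta\sim\gamma$ be independent of $(W_n)$, and put $M_n:=(n\Theta+W_n)/(n+1)$. Then $\Theta-M_n=(\Theta-W_n)/(n+1)$ has the law of $G/\sqrt{n+1}$. It is uncorrelated with $k\Theta+W_k$ for $k\le n$, hence independent of $M_1,\ldots,M_n$. Since $M_n\to\Theta$ a.s., L\'evy's zero--one law gives
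$$
 \gamma\big\{z:\,M_n+z/\sqrt{n+1}\in P\big\}=\pr[\Theta\in P\,|\,M_1,\ldots,M_n]\longrightarrow\eins_P(\Theta)\qquad\mbox{a.s.}
$$
Every ball around $0$ has positive $\gamma$-measure. So $\dist(M_n,P)=o(t_n)$ a.s.\ on $\{\Theta\in P\}$. Moreover, $\Theta+W_n/n-M_n=(\Theta+W_n/n)/(n+1)=o(t_n)$ a.s. By Fubini's theorem, for $\gamma$-a.e.\ $g\in P$ we have
$$
 \dist(g+W_n/n,P)=o(t_n)\qquad\mbox{a.s.}
$$
If the set in the lemma were not thin for such a $g$, then Lemma \ref{test}(ii) with $\delta=(c\wedge1)/2$ would give $\dist(g+W_n/n,P)\ge ct_n/4$ infinitely often a.s. This is a contradiction.
\end{proof}

\end{document}
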